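\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{booktabs,tabularx,array}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}_{k,d}(R,a,b)}
\newcommand{\op}{\mathrm{op}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\supp}{\operatorname{supp}}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A Short Fourier Proof of the Minimax Rates for Gaussian Mixtures\\
with an Unknown Common Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Bui's minimax theorem for Gaussian location mixtures with at most $k\ge2$ components and an arbitrary unknown common covariance. The theorem gives the rate $1\wedge(d/n)^{1/(4k)}$ for the mixing measure in $W_1$ and the rate $1\wedge(d/n)^{1/(2k)}$ for the covariance in operator norm, for all $n$ and $d$. We prove it in full, including attainment by one measurable estimator inside the model. Our estimator fits the empirical characteristic function on the unit ball. A first-order recursion carries its accuracy to all frequencies, and an explicit product of cosines converts the result into a transport bound in $\R^d$. For the lower bound, we draw the parameter of the known hard family uniformly from a ball. One application of Cauchy--Schwarz then covers every dimension and sample size. The proof needs no moment comparison theorem, projection lemma, median of means, Hermite expansion, packing, or division into regimes.
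\end{abstract}

\section{Introduction}\label{sec:introduction}

When the components of a Gaussian mixture share an unknown covariance, spread in the means can be traded against spread in the noise. \citet{bui2026} determined what this costs in high dimension. With at most $k\ge2$ bounded means in $\R^d$ and $n$ observations, the minimax risks have order
\[
\begin{aligned}
1\wedge(d/n)^{1/(4k)}&\quad\text{(mixing measure, $W_1$ loss)},\\
1\wedge(d/n)^{1/(2k)}&\quad\text{(covariance, operator-norm loss)}.
\end{aligned}
\]
This paper gives a simpler proof of that theorem.

The case $d=1$ is due to \citet{wu2020}, and \citet{doss2023} settled the high-dimensional problem with known covariance. Both papers work with moments, as does \citet{bui2026}. Much of the length of Bui's upper bound comes from that choice. Powers of the data are unbounded, so they are estimated robustly over a net of directions. Polynomials are poor test functions for transport, so the measures are projected onto a line and a mollified Lipschitz function is interpolated there.

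We use the characteristic function instead. It is an average of bounded Lipschitz functions, so its plain empirical version has uniform error $O(\sqrt{d/n})$ on the unit ball. Suppose that two models agree on this ball to within $\varepsilon^{2k}$. Along each line through the origin, remove the smaller of the two Gaussian factors. A recursion shows that the two remaining characteristic functions differ by $O([\varepsilon(1+|t|)]^{2k})$ at \emph{every} frequency $t$. They therefore stay close up to frequencies of order $1/\varepsilon$. One of them belongs to an atomic measure and does not decay, so the Gaussian factor left in the other has variance $O(\varepsilon^2)$. The same range of frequencies resolves the atoms at scale $\varepsilon$, which gives the transport bound.

For the lower bound we keep Bui's family, in which the means lie along a vector $\theta$ and the covariance is reduced by $\theta\theta^T$. We let $\theta$ fill a ball. A single estimate can be accurate only on two small balls of parameters, and their volume is too small for the available information. This argument applies to $d=1$ without change.

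The contribution is the proof. The rates and the hard family belong to the works above, and Section~\ref{sec:related} identifies the other ideas we borrow. No result on mixtures is assumed. Beyond elementary inequalities and linear algebra, we use only Kantorovich duality and the Arzel\`a--Ascoli theorem.

Section~\ref{sec:model} states the theorem. Section~\ref{sec:inverse} proves the deterministic inverse bound, Section~\ref{sec:upper} the upper bounds, and Section~\ref{sec:lower} the lower bounds.

\section{Related Work and Comparison of Proofs}\label{sec:related}

\paragraph{Moment methods.}
To our knowledge, \citet{bui2026} contains the only previous proof of Theorem~\ref{thm:minimax}. It combines the scalar moment comparison of \citet{wu2020} with the projection argument of \citet{doss2023}. Table~\ref{tab:comparison} shows what takes the place of each step. We retain two ideas from this line of work, both present in \citet{wu2020}: deconvolving the smaller variance, and testing against a square that vanishes on the atoms. Our Lemma~\ref{lem:extrapolation} is a trigonometric counterpart of their moment comparison. It only has to control exponentials, and for these the interpolation argument reduces to a recursion.

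\begin{table}[t]
\centering
\small
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}p{0.19\textwidth}YY@{}}
\toprule
Step & \citet{bui2026} & This paper \\
\midrule
Scalar comparison & Mollification, Hermite interpolation, divided differences, Hermite orthogonality & A recursion (Lemma~\ref{lem:extrapolation}) and the expansion of one product \\[3pt]
Transport in $\R^d$ & Random projection and lifting of a coupling & A product of cosines (Lemma~\ref{lem:transport}) \\[3pt]
Sampling error & Sphere net, polarization, median of means, tail integration, a separate estimator for small $n$ & Symmetrization and contraction for a sample mean (Lemma~\ref{lem:empirical}) \\[3pt]
Information bound & Likelihood bound, Hermite completeness, Parseval & A Gaussian integral and a Taylor remainder (Proposition~\ref{prop:family}) \\[3pt]
Testing & Projective packing and Fano for large $d$; two points and Pinsker for small $d$ & One volume bound for all $d$ (Section~\ref{sec:volume}) \\
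\bottomrule
\end{tabularx}
\caption{The two proofs of Theorem~\ref{thm:minimax}. Every step in the last column is proved below.}
\label{tab:comparison}
\end{table}

\paragraph{Characteristic functions and minimum distance.}
Inference from the empirical characteristic function is classical \citep{feuerverger1977}. So is minimum distance estimation of a mixing measure; see \citet{heinrich2018}. For Gaussian mixtures with known covariance and separated atoms, \citet{liu2026} and \citet{gassiat2026} use the empirical characteristic function to estimate the number of components, and the former also estimate the means. \citet{bariletto2026} use characteristic functions for infinite mixtures with an unknown shared covariance, where the rates are logarithmic or slower. Among our tools, the annihilating product goes back to Prony's method, and \eqref{eq:nondecay} is an elementary power-sum inequality of the kind studied by \citet{turan1984}. Interpolation by products of simple factors is familiar in super-resolution \citep{li2021,gassiat2026}. The proof of Lemma~\ref{lem:empirical} is the standard symmetrization and contraction argument \citep{ledoux1991}.

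\paragraph{Quadrature and volume bounds.}
The alternatives in Section~\ref{sec:lower} are Bui's rank-one lift of the scalar construction of \citet{wu2020}. We obtain the quadrature law from a Jacobi matrix, following \citet{golub1969}. Bounding a chi-square divergence through matched moments follows \citet{cai2011} and \citet{wu2020}. The use of volume in place of a packing is taken from \citet{duchi2013}, and chi-square versions appear in \citet{chen2016}.

\section{Model and Minimax Rates}\label{sec:model}

Throughout, $k\ge2$, $R>0$ and $0<a<b<\infty$ are fixed, and $\overline B_r$ is the closed Euclidean ball of radius $r$ about the origin of $\R^d$. The class $\M$ consists of the pairs $(P,\Sigma)$ in which $P$ is a probability measure on $\overline B_R$ with at most $k$ support points and $\Sigma$ is a symmetric matrix with $aI_d\preceq\Sigma\preceq bI_d$. The data $X_1,\ldots,X_n$ are independent draws from $P*N(0,\Sigma)$. The minimax risks are
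\[
\mathcal R_P(n,d)=\inf_{\widehat P}\sup_{(P,\Sigma)}\E_{P,\Sigma}W_1(\widehat P,P),
\qquad
\mathcal R_\Sigma(n,d)=\inf_{\widehat\Sigma}\sup_{(P,\Sigma)}\E_{P,\Sigma}\|\widehat\Sigma-\Sigma\|_{\op}.
\]
The suprema run over $\M$. The infima run over all Borel estimators, whose values may be any probability measures on $\R^d$ and any real $d\times d$ matrices, respectively. Here $W_1$ is the transport distance for the Euclidean cost. For finitely supported measures, Kantorovich duality states that $W_1(P,Q)=\sup_f\int f\,d(P-Q)$, with the supremum over $1$-Lipschitz functions on $\supp P\cup\supp Q$.

\begin{theorem}[Minimax rates; \citealp{bui2026}]\label{thm:minimax}
There are constants $0<c<C<\infty$, determined by $k,R,a,b$, such that for all integers $n,d\ge1$,
\begin{align*}
c\min\{1,(d/n)^{1/(4k)}\}&\le\mathcal R_P(n,d)\le C\min\{1,(d/n)^{1/(4k)}\},\\
c\min\{1,(d/n)^{1/(2k)}\}&\le\mathcal R_\Sigma(n,d)\le C\min\{1,(d/n)^{1/(2k)}\}.
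\end{align*}
The two upper bounds hold simultaneously for a single Borel estimator $(\widehat P,\widehat\Sigma)$ with values in $\M$.
\end{theorem}

The class allows arbitrarily close atoms and arbitrarily small weights, and so does every step below.

\section{Low Frequencies and Inverse Stability}\label{sec:inverse}

Write $\varphi_\mu(\xi)=\int e^{i\xi^Tx}\,d\mu(x)$ for the characteristic function of $\mu$. One observation has characteristic function $\varphi_{P,\Sigma}(\xi)=\varphi_P(\xi)e^{-\xi^T\Sigma\xi/2}$. We compare such functions in the norm
\[
\|g\|_*=\sup_{\|\xi\|\le1}|g(\xi)|.
\]

\begin{theorem}[Inverse stability from low frequencies]\label{thm:inverse}
Let $(P,\Sigma),(Q,\Lambda)\in\M$ and $\delta=\|\varphi_{P,\Sigma}-\varphi_{Q,\Lambda}\|_*$. Then, with $C$ depending only on $k,R,b$,
\[
W_1(P,Q)\le C\delta^{1/(2k)},\qquad \|\Sigma-\Lambda\|_{\op}\le C\delta^{1/k}.
\]
\end{theorem}

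The proof rests on two lemmas. Say that a finite sum $g(x)=\sum_l c_le^{i\xi_l^Tx}$ has \emph{weight} at most $w$ if $\sum_l|c_l|\le w$, and \emph{bandwidth} at most $T$ if every $\|\xi_l\|\le T$. In a product, the weight bounds multiply and the bandwidth bounds add. For such $g$ and probability measures $\mu,\nu$,
\begin{equation}\label{eq:test}
\Bigl|\int g\,d(\mu-\nu)\Bigr|\le w\sup_{\|\xi\|\le T}|\varphi_\mu(\xi)-\varphi_\nu(\xi)|.
\end{equation}

\begin{lemma}[Extrapolation]\label{lem:extrapolation}
Let $\mu,\nu$ be probability measures on $\R$, with $\nu$ supported on at most $k$ points. If $|\varphi_\mu-\varphi_\nu|\le\eta$ on $[-1,1]$, then
\[
|\varphi_\mu(t)-\varphi_\nu(t)|\le\eta\,[4k(1+|t|)]^{2k}\qquad(t\in\R).
\]
\end{lemma}

\begin{proof}
List the atoms of $\nu$ as $q_1,\ldots,q_k$, with repetitions if needed, and put $q_{k+j}=q_j$. Fix $|\omega|\le1/(2k)$. For integers $0\le j\le2k$ and $m\ge0$, define
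\[
p_j(x)=\prod_{l=1}^j\bigl(e^{i\omega x}-e^{i\omega q_l}\bigr),
\qquad
I_j(m)=\int e^{im\omega x}p_j(x)\,d(\mu-\nu)(x),
\]
with $p_0=1$. Each $p_j$ has weight at most $4^k$ and bandwidth at most $1$, so \eqref{eq:test} gives $|I_j(0)|\le4^k\eta$. The same weight and bandwidth bounds hold for $|p_{2k}|=p_k\overline{p_k}$. This function vanishes on $\supp\nu$, so for every $m$,
\[
|I_{2k}(m)|\le\int|p_{2k}|\,d\mu=\int|p_{2k}|\,d(\mu-\nu)\le4^k\eta.
\]
For $j<2k$, the definition of $p_{j+1}$ gives the recursion
\[
I_j(m+1)=e^{i\omega q_{j+1}}I_j(m)+I_{j+1}(m).
\]
Hence $|I_j(m)|\le4^k\eta+\sum_{l<m}|I_{j+1}(l)|$. Since $1+m(1+m)^r\le(1+m)^{r+1}$ for $r\ge0$, downward induction on $j$ yields $|I_j(m)|\le4^k\eta(1+m)^{2k-j}$. At $j=0$ this reads
\[
|\varphi_\mu(m\omega)-\varphi_\nu(m\omega)|\le4^k\eta(1+m)^{2k}.
\]
Given $t\ne0$, take $m=\lceil2k|t|\rceil$ and $\omega=t/m$, and note that $1+m\le2k(1+|t|)$. The case $t=0$ is trivial.
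\end{proof}

\begin{lemma}[From frequencies to transport]\label{lem:transport}
Let $P,Q$ be probability measures, each supported on at most $k$ points of $\overline B_R$. If $|\varphi_P(\xi)-\varphi_Q(\xi)|\le\eta(1+\|\xi\|)$ for all $\xi\in\R^d$, then
\[
W_1(P,Q)\le4^k(2R+4k^3)\,\eta.
\]
\end{lemma}

\begin{proof}
Let $\mathcal Z=\supp P\cup\supp Q$, so that $|\mathcal Z|\le2k$. Suppose $\mathcal Z$ is split into nonempty sets $S,S'$ at distance at least $r>0$ from each other. Put
\[
g(z)=\prod_{x\in S}\Biggl(1-\prod_{y\in S'}\cos\frac{\pi(z-x)^T(y-x)}{2\|y-x\|^2}\Biggr).
\]
The cosine indexed by $(x,y)$ equals $1$ at $z=x$ and $0$ at $z=y$. Thus $g=0$ on $S$ and $g=1$ on $S'$. Each cosine has weight at most $1$ and bandwidth at most $2/r$. Since $|S||S'|\le k^2$, the function $g$ has weight at most $4^k$ and bandwidth at most $2k^2/r$. By \eqref{eq:test},
\begin{equation}\label{eq:cut}
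r\,|P(S')-Q(S')|\le4^k\eta\,(r+2k^2).
\end{equation}

Now let $f$ be $1$-Lipschitz on $\mathcal Z$, and label the points $z_1,\ldots,z_N$ so that $f(z_1)\le\cdots\le f(z_N)$. For $j<N$, put $r_j=f(z_{j+1})-f(z_j)$ and $S_j'=\{z_{j+1},\ldots,z_N\}$. The distance from $S_j'$ to $\mathcal Z\setminus S_j'$ is at least $r_j$, and $\sum_jr_j\le2R$. Applying \eqref{eq:cut} to the terms with $r_j>0$ gives
\[
\int f\,d(P-Q)=\sum_{j<N}r_j\,[P(S_j')-Q(S_j')]\le4^k\eta\,(2R+4k^3).
\]
Take the supremum over $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inverse}}

\begin{proof}
Set $\varepsilon=4k(e^{b/2}\delta)^{1/(2k)}$ and $K=2\sqrt b+2k\sqrt{2k+2}\ge1$. We show that for every unit vector $u$ and every $t\ge0$,
\begin{equation}\label{eq:two-claims}
|u^T(\Sigma-\Lambda)u|\le K^2\varepsilon^2,
\qquad
|\varphi_P(tu)-\varphi_Q(tu)|\le2K\varepsilon(1+t).
\end{equation}
The first inequality bounds the operator norm of the symmetric matrix $\Sigma-\Lambda$. The second bounds $W_1(P,Q)$ through Lemma~\ref{lem:transport}. Together they prove the theorem.

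Fix $u$. Both inequalities are symmetric in the two models, so we may assume that $h=u^T(\Sigma-\Lambda)u$ lies in $[0,b]$. Let $u_\#$ denote the image of a measure under $x\mapsto u^Tx$, and put $\mu=(u_\#P)*N(0,h)$ and $\nu=u_\#Q$. Then
\[
\varphi_\mu(t)-\varphi_\nu(t)
=e^{-ht^2/2}\varphi_P(tu)-\varphi_Q(tu)
=e^{t^2u^T\Lambda u/2}\,[\varphi_{P,\Sigma}(tu)-\varphi_{Q,\Lambda}(tu)].
\]
For $|t|\le1$ this has modulus at most $e^{b/2}\delta$. Lemma~\ref{lem:extrapolation} therefore gives
\begin{equation}\label{eq:all-frequencies}
|\varphi_\mu(t)-\varphi_\nu(t)|\le[\varepsilon(1+t)]^{2k}\qquad(t\ge0).
\end{equation}

\emph{The covariance.} List the atoms of $\nu$ as $q_1,\ldots,q_k$, with repetitions if needed. The product $\prod_{j=1}^k(1-e^{it(x-q_j)})$ has integral zero under $\nu$. Expanding it writes $-1$ as a sum of $2^k-1$ terms, each of modulus $|\varphi_\nu(mt)|$ for some $m\in\{1,\ldots,k\}$. Hence, for every $t$,
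\begin{equation}\label{eq:nondecay}
\max_{1\le m\le k}|\varphi_\nu(mt)|\ge2^{-k}.
\end{equation}
If $h>0$, choose $t=\sqrt{(2k+2)/h}$. Then $|\varphi_\mu(mt)|\le e^{-k-1}\le2^{-k-1}$ for all $m\ge1$. Comparing \eqref{eq:all-frequencies} with \eqref{eq:nondecay} gives $[\varepsilon(1+kt)]^{2k}\ge2^{-k-1}\ge2^{-2k}$, so $1\le2\varepsilon(1+kt)$. Multiplying by $\sqrt h\le\sqrt b$ yields $\sqrt h\le K\varepsilon$. This bound is trivial when $h=0$.

\emph{The mixing measure.} For arbitrary $t\ge0$, put $y=K\varepsilon(1+t)$. We have $|\varphi_P(tu)-\varphi_\mu(t)|\le ht^2/2\le y^2$. By \eqref{eq:all-frequencies} and the trivial bound $2$,
\[
|\varphi_P(tu)-\varphi_Q(tu)|\le\min\{2,\ y^2+y^{2k}\}\le2y.
\]
This proves \eqref{eq:two-claims}.
\end{proof}

\section{A Joint Estimator from the Empirical Characteristic Function}\label{sec:upper}

Every law in the model satisfies $\E\|X\|^2\le R^2+bd$. The functions $\varphi_{P,\Sigma}$ are therefore bounded by $1$ and have a common Lipschitz constant. By the Arzel\`a--Ascoli theorem, they form a totally bounded set for $\|\cdot\|_*$. Fix a finite list of parameters in $\M$ whose characteristic functions approximate every member of this set to within $n^{-1/2}$. Define
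\[
\varphi_n(\xi)=\frac1n\sum_{j=1}^ne^{i\xi^TX_j},
\]
and let $(\widehat P,\widehat\Sigma)$ be the first parameter in the list that minimizes $\|\varphi_{P,\Sigma}-\varphi_n\|_*$. These finitely many distances are continuous in the data. The estimator is thus Borel, and it takes values in $\M$.

\begin{lemma}[Uniform sampling error]\label{lem:empirical}
For independent, identically distributed $X_1,\ldots,X_n\in\R^d$ with characteristic function $\varphi$ and $\E\|X_1\|^2\le V$,
\[
\E\|\varphi_n-\varphi\|_*\le2(\sqrt V+\pi)/\sqrt n.
\]
\end{lemma}

\begin{proof}
Let $v=(\xi,\alpha)$ range over $\overline B_1\times[-\pi,\pi]$, and put $\ell_j(v)=\xi^TX_j+\alpha$. Since $|w|=\max_\alpha\operatorname{Re}(e^{i\alpha}w)$ for complex $w$,
\[
n\|\varphi_n-\varphi\|_*=\sup_v\sum_j\bigl[\cos\ell_j(v)-\E\cos\ell_j(v)\bigr].
\]
Let $\ell_j'$ come from an independent copy of the sample, and let $\sigma_j$ be independent uniform signs. Jensen's inequality and the symmetry of each $\cos\ell_j-\cos\ell_j'$ give
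\[
n\,\E\|\varphi_n-\varphi\|_*
\le\E\sup_v\sum_j\sigma_j[\cos\ell_j(v)-\cos\ell_j'(v)]
\le2\,\E\sup_v\sum_j\sigma_j\cos\ell_j(v).
\]
Cosine is $1$-Lipschitz, so any bounded real functions $U,\ell$ of $v$ satisfy
\begin{align*}
\sup(U+\cos\ell)+\sup(U-\cos\ell)
&\le\sup_{v,v'}\bigl\{U(v)+U(v')+|\ell(v)-\ell(v')|\bigr\}\\
&=\sup(U+\ell)+\sup(U-\ell).
\end{align*}
Condition on everything except $\sigma_j$, and let $U$ be the sum of the other terms. The inequality shows that replacing $\cos\ell_j$ by $\ell_j$ does not decrease the expected supremum. After doing this for $j=1,\ldots,n$, we are left with
\[
\E\sup_v\sum_j\sigma_j\ell_j(v)
=\E\Bigl\|\sum_j\sigma_jX_j\Bigr\|+\pi\,\E\Bigl|\sum_j\sigma_j\Bigr|
\le\sqrt{nV}+\pi\sqrt n.\qedhere
\]
\end{proof}

\paragraph{Completion of the upper bounds.}
Let $(P,\Sigma)$ be the true parameter and put $\delta=\|\varphi_{\widehat P,\widehat\Sigma}-\varphi_{P,\Sigma}\|_*$. The list contains a characteristic function within $n^{-1/2}$ of $\varphi_{P,\Sigma}$, so
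\[
\delta\le2\|\varphi_n-\varphi_{P,\Sigma}\|_*+n^{-1/2}.
\]
Also $\delta\le2$. Lemma~\ref{lem:empirical} with $V=R^2+bd$ gives $\E\delta\le C\min\{1,\sqrt{d/n}\}$. By Theorem~\ref{thm:inverse} and Jensen's inequality,
\[
\E W_1(\widehat P,P)\le C(\E\delta)^{1/(2k)},
\qquad
\E\|\widehat\Sigma-\Sigma\|_{\op}\le C(\E\delta)^{1/k}.
\]
These are the upper bounds of Theorem~\ref{thm:minimax}, for all $n$ and $d$.

\section{Covariance Compensation and a Volume Lower Bound}\label{sec:lower}

\subsection{The Compensated Family}

Let $G\sim N(0,1)$. Gaussian quadrature provides a random variable $A$ with at most $k$ values such that
\begin{equation}\label{eq:quadrature}
\E A^m=\E G^m\qquad(0\le m\le2k-1).
\end{equation}
We recall why. Give the real polynomials of degree less than $k$ the inner product $\E f(G)g(G)$. Let $J$ be multiplication by $x$ followed by orthogonal projection onto this $k$-dimensional space. The operator $J$ is self-adjoint and the constant $1$ is a unit vector. Diagonalizing $J$ gives a random variable $A$, valued in its eigenvalues, with $\E A^m=\langle1,J^m1\rangle$. For $j,l<k$ we have $J^j1=x^j$, and hence $\E A^{j+l+1}=\langle x^j,Jx^l\rangle=\E G^{j+l+1}$. This proves \eqref{eq:quadrature}. In particular $\E A^2=1$, because $k\ge2$.

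Put $A_*=\max|A|$ and $t_0=\min\{R/A_*,\sqrt{b-a},\sqrt a/2\}$. For $\theta\in\overline B_{t_0}$, define
\[
P_\theta=\law(A\theta),\qquad
\Sigma_\theta=bI_d-\theta\theta^T,\qquad
F_\theta=P_\theta*N(0,\Sigma_\theta).
\]
Then $(P_\theta,\Sigma_\theta)\in\M$ and $F_0=N(0,bI_d)$.

\begin{proposition}[Information and separation]\label{prop:family}
There is a constant $K_0=K_0(k,a)$ such that, for $0<t\le t_0$ and $\theta,\theta'\in\overline B_t$,
\begin{gather}
\chi^2(F_\theta,F_0)\le K_0t^{4k},\label{eq:information}\\
\tfrac12\min\{\|\theta-\theta'\|,\|\theta+\theta'\|\}^2
\le\|\Sigma_\theta-\Sigma_{\theta'}\|_{\op}
\le2A_*t\,W_1(P_\theta,P_{\theta'}).\label{eq:separation}
\end{gather}
\end{proposition}

\begin{proof}
For \eqref{eq:information} we may assume $\theta\ne0$. Under both $F_\theta$ and $F_0$, the component of $X$ orthogonal to $\theta$ has the same law and is independent of the coordinate along $\theta$. Only that coordinate contributes to the divergence. Divide it by $s=(b-\|\theta\|^2)^{1/2}\ge\sqrt a$, and set $\tau=\|\theta\|/s\le t/\sqrt a\le1/2$. With $\gamma$ the standard normal density, its densities under the two laws are
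\[
f_1(y)=\E\gamma(y-\tau A),\qquad f_0(y)=\E\gamma(y-\tau G).
\]
The second is the $N(0,1+\tau^2)$ density, so $f_0\ge\gamma/2$. Let $\lambda=\law(A)-\law(G)$. The identity $\int\gamma(y-p)\gamma(y-q)\gamma(y)^{-1}dy=e^{pq}$ gives
\[
\chi^2(F_\theta,F_0)\le2\int\frac{(f_1-f_0)^2}{\gamma}
=2\iint e^{\tau^2xx'}\,d\lambda(x)\,d\lambda(x').
\]
Fubini's theorem applies because $\tau^2|xx'|\le(x^2+x'^2)/8$. By \eqref{eq:quadrature}, the Taylor terms of the exponential of degree less than $2k$ integrate to zero. The remainder is at most $\tau^{4k}|xx'|^{2k}e^{(x^2+x'^2)/8}$ in absolute value. Therefore
\[
\chi^2(F_\theta,F_0)\le2\tau^{4k}\Bigl(\int x^{2k}e^{x^2/8}\,d|\lambda|(x)\Bigr)^2,
\]
and the integral is finite and depends only on $k$. This proves \eqref{eq:information}.

For \eqref{eq:separation}, put $x=\theta-\theta'$ and $y=\theta+\theta'$. Then
\[
D:=\Sigma_{\theta'}-\Sigma_\theta=\theta\theta^T-\theta'\theta'^T=\tfrac12(xy^T+yx^T).
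\]
Since $x^TDy\ge\frac12\|x\|^2\|y\|^2$, we have $\|D\|_{\op}\ge\frac12\|x\|\|y\|$, which gives the first inequality. For a unit vector $u$, the identity $\E A^2=1$ gives $u^TDu=\int(u^Tz)^2\,d(P_\theta-P_{\theta'})(z)$. Both measures are supported in $\overline B_{A_*t}$, where the integrand is $2A_*t$-Lipschitz. This gives the second inequality.
\end{proof}

\subsection{A Volume Argument in Every Dimension}\label{sec:volume}

Set
\[
t=t_0\min\{1,(d/n)^{1/(4k)}\},\qquad \kappa=K_0t_0^{4k},\qquad \rho=e^{-\kappa}/8,
\]
and let $\Pi$ be the uniform distribution on $\overline B_t$. For $\theta\in\overline B_t$, inequality \eqref{eq:information} shows that the likelihood ratio $L_\theta=dF_\theta^{\otimes n}/dF_0^{\otimes n}$ satisfies
\begin{equation}\label{eq:second-moment}
\int L_\theta^2\,dF_0^{\otimes n}=[1+\chi^2(F_\theta,F_0)]^n\le e^{nK_0t^{4k}}\le e^{\kappa d}.
\end{equation}

Take any estimator $\widehat\Sigma$ or $\widehat P$. For a sample $\mathbf x$, define its loss as
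\[
\ell(\mathbf x,\theta)=\|\widehat\Sigma(\mathbf x)-\Sigma_\theta\|_{\op}
\qquad\text{or}\qquad
\ell(\mathbf x,\theta)=2A_*t\,W_1(\widehat P(\mathbf x),P_\theta),
\]
respectively. It is Borel in $\mathbf x$ and continuous in $\theta$ (possibly identically infinite), hence jointly measurable. Let
\[
S_{\mathbf x}=\{\theta\in\overline B_t:\ell(\mathbf x,\theta)\le\rho^2t^2/4\}.
\]
If $\theta,\theta'\in S_{\mathbf x}$, the triangle inequality and \eqref{eq:separation} show that $\theta$ is within $\rho t$ of $\theta'$ or of $-\theta'$. So two balls of radius $\rho t$ cover $S_{\mathbf x}$, and $\Pi(S_{\mathbf x})\le2\rho^d$ for every $\mathbf x$.

Draw $\theta\sim\Pi$ and then $\mathbf X\sim F_\theta^{\otimes n}$. By Cauchy--Schwarz and \eqref{eq:second-moment},
\[
\Pr(\theta\in S_{\mathbf X})
=\iint L_\theta(\mathbf x)\,\mathbf 1\{\theta\in S_{\mathbf x}\}\,d\Pi(\theta)\,dF_0^{\otimes n}(\mathbf x)
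\le\bigl(e^{\kappa d}\cdot2\rho^d\bigr)^{1/2}
=\bigl(2\cdot8^{-d}\bigr)^{1/2}\le\tfrac12.
\]
Hence $\E\ell(\mathbf X,\theta)\ge\rho^2t^2/8$. The maximum risk is at least this average, so
\[
\mathcal R_\Sigma(n,d)\ge\frac{\rho^2t^2}{8},
\qquad
\mathcal R_P(n,d)\ge\frac{\rho^2t}{16A_*}.
\]
The constants $\rho,t_0,A_*$ depend only on $k,R,a,b$. This proves the lower bounds for all $n,d\ge1$ and completes the proof of Theorem~\ref{thm:minimax}.\qed

\section{Discussion}\label{sec:discussion}

The exponent $2k$ has a visible source in each half of the proof. In the upper bound, a square that vanishes on $k$ atoms has $2k$ factors, and removing each factor costs one power of the frequency. In the lower bound, $k$ atoms match the Gaussian moments of every degree below $2k$. The dimension enters the upper bound only through $\E\|X\|^2\le R^2+bd$, and the lower bound only through the volume ratio $\rho^d$.

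\paragraph{Scope and limitations.}
We have proved the minimax theorem of \citet{bui2026} under its original hypotheses. That paper also gives an inverse bound in terms of moments and finds the least identifying moment degree. Those statements are not needed for the theorem, and we do not reprove them. Our constants are not optimized in $k$. Like the original estimator, ours searches a very large set of parameters, and we make no claim about efficient computation.

\begin{thebibliography}{99}

\bibitem[Bariletto et~al.(2026)]{bariletto2026}
N.~Bariletto, D.~Le, A.~Rinaldo, and N.~Ho.
Convergence rates for latent mixing measures in infinite homoscedastic location-scale mixture models.
arXiv:2605.06845, 2026.

\bibitem[Bui(2026)]{bui2026}
Q.~D. Bui.
Sharp dimension-dependent rates for Gaussian mixtures with an unknown common covariance.
arXiv:2611.36146, 2026.

\bibitem[Cai and Low(2011)]{cai2011}
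T.~T. Cai and M.~G. Low.
Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional.
\emph{Annals of Statistics}, 39(2):1012--1041, 2011.

\bibitem[Chen et~al.(2016)]{chen2016}
X.~Chen, A.~Guntuboyina, and Y.~Zhang.
On Bayes risk lower bounds.
\emph{Journal of Machine Learning Research}, 17, 2016. arXiv:1410.0503.

\bibitem[Doss et~al.(2023)]{doss2023}
N.~Doss, Y.~Wu, P.~Yang, and H.~H. Zhou.
Optimal estimation of high-dimensional Gaussian location mixtures.
\emph{Annals of Statistics}, 51(1):62--95, 2023.

\bibitem[Duchi and Wainwright(2013)]{duchi2013}
J.~C. Duchi and M.~J. Wainwright.
Distance-based and continuum Fano inequalities with applications to statistical estimation.
arXiv:1311.2669, 2013.

\bibitem[Feuerverger and Mureika(1977)]{feuerverger1977}
A.~Feuerverger and R.~A. Mureika.
The empirical characteristic function and its applications.
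\emph{Annals of Statistics}, 5(1):88--97, 1977.

\bibitem[Gassiat and Naulet(2026)]{gassiat2026}
\'E.~Gassiat and Z.~Naulet.
Minimax estimation of the order of separated Gaussian location mixtures.
arXiv:2612.04129, 2026.

\bibitem[Golub and Welsch(1969)]{golub1969}
G.~H. Golub and J.~H. Welsch.
Calculation of Gauss quadrature rules.
\emph{Mathematics of Computation}, 23(106):221--230, 1969.

\bibitem[Heinrich and Kahn(2018)]{heinrich2018}
P.~Heinrich and J.~Kahn.
Strong identifiability and optimal minimax rates for finite mixture estimation.
\emph{Annals of Statistics}, 46(6A):2844--2870, 2018.

\bibitem[Ledoux and Talagrand(1991)]{ledoux1991}
M.~Ledoux and M.~Talagrand.
\emph{Probability in Banach Spaces}.
Springer, 1991.

\bibitem[Li and Liao(2021)]{li2021}
W.~Li and W.~Liao.
Stable super-resolution limit and smallest singular value of restricted Fourier matrices.
\emph{Applied and Computational Harmonic Analysis}, 51:118--156, 2021.

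\bibitem[Liu and Zhang(2026)]{liu2026}
X.~Liu and H.~Zhang.
Model selection and parameter estimation for multidimensional Gaussian mixture models with a common covariance matrix.
arXiv:2603.19657, 2026.

\bibitem[Tur\'an(1984)]{turan1984}
P.~Tur\'an.
\emph{On a New Method of Analysis and Its Applications}.
Wiley, 1984.

\bibitem[Wu and Yang(2020)]{wu2020}
Y.~Wu and P.~Yang.
Optimal estimation of Gaussian mixtures via denoised method of moments.
\emph{Annals of Statistics}, 48(4):1981--2007, 2020.

\end{thebibliography}
\end{document}
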